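\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\tk}{\tilde\kappa}

\begin{document}
\title{Sharp Convergence Rates for Online Enrichment in the Constraint Energy Minimizing Generalized Multiscale Finite Element Method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The online CEM-GMsFEM of Chung, Efendiev and Leung has a marking parameter $\theta$ that is meant to prescribe its convergence rate. The known estimate gives a contraction only when $\theta$ is small and the oversampling grows with the contrast and with the inverse coarse mesh size $H^{-1}$. We show that both restrictions are real, and we remove them by changing the local problems, without adding basis functions. The resulting method contracts for every $\theta\in[0,1)$ and every oversampling size, uniformly in $H$ and the contrast. Its rate is at most $\theta$ plus a term that is exponentially small in the oversampling size, and the coefficient of $\theta$ is optimal. The additional term disappears as the iteration proceeds, so uniform enrichment converges superlinearly. For the unchanged algorithm we reduce the coefficient of $\theta$ from $6M^2(1+\Lambda^{-1})$ to $M(1+\Lambda^{-1/2})^2$, where $M$ is the overlap number and $\Lambda$ the spectral threshold, and we show that it cannot be less than $M$.
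\end{abstract}

\section{Introduction}

Elliptic problems with rough, high-contrast coefficients are often too large for a grid that resolves every scale. Multiscale methods use a small space of locally computed functions instead. The generalized multiscale finite element method (GMsFEM) \cite{egh} selects these functions by local eigenvalue problems. Its constraint energy minimizing version, CEM-GMsFEM \cite{cem}, combines this selection with the localization technique of \cite{mp}.

These spaces are built offline, without the source term. Online methods enlarge them by functions computed from the current residual \cite{res,buhr}. Chung, Efendiev and Leung \cite{cel} introduced such a method for CEM-GMsFEM. As in D\"orfler marking \cite{dorfler}, the regions that are not enriched carry at most a fraction $\theta$ of the squared error indicators. Their main theorem bounds the ratio $\rho_m$ of consecutive squared energy errors by
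\begin{equation}\label{eq:old}
\rho_m\le 3(1+\Lambda^{-1})\big(C(\ell+1)^dE+2M^2\theta\big).
\end{equation}
Here $\Lambda$ is the smallest discarded eigenvalue, $M$ is the overlap number of the coarse neighborhoods, and $E$ decays exponentially in the number $\ell$ of oversampling layers. Estimates of this type were later obtained for other discretizations and equations \cite{cp,pc,xcyh}.

The bound \eqref{eq:old} leaves two gaps. First, on a square grid it says nothing unless $\theta<1/96$, whereas the experiments in \cite{cel} show rates close to $\theta$ for $\theta=0.1$ and $\theta=0.95$. Second, its proof puts into $C$ a factor that can be as large as $H^{-2}\kappa_{\max}/\kappa_{\min}$. This factor is still present in the recent analysis of Xie, Chung and Fu \cite{xcf}, who use the same kind of local problems in a hybrid Schwarz preconditioner. The Schwarz method of \cite{sms} contracts at a rate given by local eigenvalues, but it uses a different coarse space and has no marking.

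We close both gaps. Our main result, Theorem \ref{thm:main}, concerns a modified algorithm, which still has one offline function per eigenfunction and one online function per marked vertex. It satisfies
\[
\rho_m\le\min\big\{1-c(1-\theta),\ (\sqrt\theta+C\eps)^2\big\},\qquad \limsup_{m\to\infty}\rho_m\le\theta
\]
for all $0\le\theta<1$ and $\ell\ge0$. The number $\eps$ decays exponentially in $\ell$, and $c>0$, $C$ and $\eps$ do not depend on $H$ or on the contrast once $\Lambda$ is bounded below. Theorem \ref{thm:orig} sharpens \eqref{eq:old} for the unchanged algorithm. Theorem \ref{thm:lower} shows that the dependence on $\theta$ is optimal, and that the unchanged algorithm really has both defects.

Several ingredients are borrowed. The augmented energy and the splitting of the error come from \cite{cem,cel}. Correcting a stable first approximation element by element is the known way to avoid the factor $H^{-1}$ in localized orthogonal decomposition \cite{hp,hlm}; contrast-robust localization under geometric assumptions is studied in \cite{ps,hm}. Weighted local energies serve as error indicators in \cite{mns}, and weak convergence of normalized Galerkin errors is used in \cite{ffp}. Our online rule is symmetric, as is the preconditioner of \cite{xcf}, but the construction is different. Ye \cite{ye} proved a general lower bound for offline spaces with fixed locality. It concerns the offline error rather than the online rate, so it does not conflict with our results.

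Section \ref{sec:prelim} fixes the notation and Section \ref{sec:off} describes the offline spaces. The algorithm and the theorems are stated in Section \ref{sec:on}. Section \ref{sec:ex} gives the examples behind the lower bounds, Section \ref{sec:an} proves the upper bounds, and Section \ref{sec:con} concludes.

\section{Preliminaries}\label{sec:prelim}

Let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz polytope, let $\kappa$ be measurable with $0<\kappa_{\min}\le\kappa\le\kappa_{\max}<\infty$, and put $V=H^1_0(\Omega)$. Given $f\in V^*$, we approximate the solution $u\in V$ of
\[
a(u,v):=\int_\Omega\kappa\nabla u\cdot\nabla v=(f,v),\qquad\forall v\in V.
\]
As in \cite{cel}, the analysis treats all local problems as solved exactly.

The coarse grid is conforming, shape regular and quasi-uniform, with size $H$, elements $K$ and vertices $x_1,\dots,x_{N_c}$, boundary vertices included. The neighborhood $\omega_i$ is the union of the elements at $x_i$. Each element has at most $M$ vertices, and hence lies in at most $M$ neighborhoods. We fix Lipschitz functions $\chi_i\ge0$ that vanish outside $\omega_i$ and sum to one, with $\sum_i|\nabla\chi_i|^2$ bounded away from zero. Linear or multilinear nodal functions qualify. Set
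\[
\tk=\kappa\sum_i|\nabla\chi_i|^2,\qquad s(w,v)=\int_\Omega\tk\,wv .
\]

Let $S$ be a union of elements. We write $a_S$, $\|\cdot\|_{a(S)}$, and so on, when integrals are restricted to $S$. The space $V_0(S)$ consists of the functions in $V$ that vanish outside $S$, and $V(S)$ is the closure in $H^1(S)$ of the restrictions of functions in $V$. Put $S^0=S$, and let $S^{j+1}$ be the union of the elements that share a vertex with an element of $S^j$. The oversampled region is $S^+=S^\ell$. We choose $n_\ell\le C(\ell+1)^d$ so that every element lies in at most $n_\ell$ of the sets $\omega_i^+$ and in at most $n_\ell$ of the sets $K^+$.

\section{Offline basis functions}\label{sec:off}

\subsection{Auxiliary basis functions}

On each element consider the eigenvalue problem $a_K(\phi,v)=\lambda s_K(\phi,v)$ for all $v\in H^1(K)$. Keep the eigenfunctions of the $J_K\ge1$ smallest eigenvalues, and let $V_{aux}$ be their span over all $K$. Let $\Lambda$ be the smallest eigenvalue discarded on any element, and let $\pi$ be the $s$-orthogonal projection onto $V_{aux}$. It acts element by element. Define
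\[
b(w,v)=a(w,v)+s(\pi w,\pi v),\qquad \sigma=\max\{1,\Lambda^{-1/2}\}.
\]
Expansion in eigenfunctions gives, for $v\in H^1(K)$,
\begin{equation}\label{eq:spec}
\|v-\pi v\|_{s(K)}\le\Lambda^{-1/2}\|v\|_{a(K)},\qquad \|v\|_{s(K)}\le\sigma\|v\|_{b(K)} .
\end{equation}
Our estimates use the constants
\[
q=\frac{\sigma\sqrt{M+1}}{2+\sigma\sqrt{M+1}}<1,\qquad \eps=(n_\ell q^\ell)^{1/2},\qquad C_1=1+3\sigma\sqrt M,\qquad C_0=\sup_{v\in V}\frac{\|\pi v\|_s^2}{\|v\|_a^2}.
\]
For a given lower bound on $\Lambda$, only $C_0$ depends on $H$ and the contrast. It can be of order $H^{-2}\kappa_{\max}/\kappa_{\min}$, and it is the factor hidden in \eqref{eq:old}.

\subsection{Multiscale basis functions}

For $\mu\in V_{aux}$, the global multiscale function $G\mu\in V$ solves $b(G\mu,v)=s(\mu,v)$ for all $v\in V$. To localize it, take a first approximation $z\in V$, find $y_K\in V_0(K^+)$ with
\begin{equation}\label{eq:off}
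b(y_K,v)=s_K(\mu,v)-b_K(z,v),\qquad\forall v\in V_0(K^+),
\end{equation}
and form $z+\sum_Ky_K$. The choice $z=0$ gives a linear operator $G_{ms}$. Its range is the \emph{original space} of \cite{cem,cel}.

Our choice is $z=\sum_i\chi_iR_i\mu$, where $R_i\mu\in V(\omega_i)$ solves
\begin{equation}\label{eq:neu}
b_{\omega_i}(R_i\mu,v)=s_{\omega_i}(\mu,v),\qquad\forall v\in V(\omega_i).
\end{equation}
This problem has natural boundary conditions inside $\Omega$. We call the resulting operator $G_{st}$ and its range the \emph{stabilized space}. It is spanned by one function for each retained eigenfunction. If $\mu$ lives on $K$, then only the elements of $K^1$ contribute in \eqref{eq:off}, and $G_{st}\mu$ is supported in $K^{\ell+1}$.

\section{Online basis functions and adaptive enrichment}\label{sec:on}

Let $u_{ms}$ be the current Galerkin solution, let $e=u-u_{ms}$, and let $r(v)=(f,v)-a(u_{ms},v)=a(e,v)$. We consider two rules, each of which assigns to $x_i$ an indicator $\eta_i$ and an online function $\beta_i\in V_0(\omega_i^+)$.

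\medskip\noindent\textbf{Rule O} is the original rule of \cite{cel}:
\[
\eta_i=\sup_{v\in V_0(\omega_i)}\frac{r(v)}{\|v\|_a},\qquad b(\beta_i,v)=r(\chi_iv)\quad\forall v\in V_0(\omega_i^+).
\]

\noindent\textbf{Rule S} is our symmetric rule. It divides the energy among the vertices by setting
\[
\zeta_i=\frac{\chi_i}{(\sum_j\chi_j^2)^{1/2}},\qquad b_i(w,v)=\int_\Omega\zeta_i^2\big(\kappa\nabla w\cdot\nabla v+\tk\,\pi w\,\pi v\big),
\]
so that $\sum_i\zeta_i^2=1$ and $\sum_ib_i=b$. We find $w_i,\beta_i\in V_0(\omega_i^+)$ with
\[
b(w_i,v)=r(v),\qquad b(\beta_i,v)=b_i(w_i,v),\qquad\forall v\in V_0(\omega_i^+),
\]
and put $\eta_i^2=b_i(w_i,w_i)$. The two problems have the same matrix as the one in Rule O. The price is that the first one must be solved at unmarked vertices too.

\medskip\noindent\textbf{Online adaptive enrichment algorithm.} Choose $\theta\in[0,1)$, a rule, and an offline space $V_{ms}^{(1)}$. For $m=1,2,\dots$ do the following.
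\begin{enumerate}
\item[Step 1:] Compute the Galerkin solution $u_{ms}^{(m)}\in V_{ms}^{(m)}$.
\item[Step 2:] Compute the indicators. Put vertices into a set $I$, in decreasing order of $\eta_i$, and stop as soon as
\begin{equation}\label{eq:mark}
\sum_{i\notin I}\eta_i^2\le\theta\sum_i\eta_i^2 .
\end{equation}
\item[Step 3:] Compute $\beta_i$ for $i\in I$.
\item[Step 4:] Set $V_{ms}^{(m+1)}=V_{ms}^{(m)}+\operatorname{span}\{\beta_i:i\in I\}$.
\end{enumerate}
The algorithm of \cite{cel} is Rule O with the original space. Write $e_m=u-u_{ms}^{(m)}$ and $\rho_m=\|e_{m+1}\|_a^2/\|e_m\|_a^2\le1$. We assume $e_m\ne0$, since otherwise the iteration has finished.

\begin{theorem}\label{thm:main}
Use the stabilized space and Rule S. For all $\ell\ge0$, $\theta\in[0,1)$ and $m\ge1$,
\[
\rho_m\le\min\Big\{1-c_\ell(1-\theta),\ \big(\sqrt\theta+(C_1+4)\eps\big)^2\Big\},\qquad
c_\ell=\bigg(\frac{\max\{1-\eps,\,1/C_1\}}{(1+\eps)(1+C_1\eps)}\bigg)^2 .
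\]
Moreover, $\limsup_{m\to\infty}\rho_m\le\theta$.
\end{theorem}

\begin{remark}
Since $\eps$ is bounded in $\ell$, we have $c_\ell\ge c>0$, where $c$ depends only on $\sigma$, $d$ and the regularity of the grid. Also $c_\ell\ge1-2(C_1+2)\eps$, so that
\[
\rho_m\le\theta+2(C_1+2)\,\eps\,(1-\theta).
\]
For $\theta=0$ the rate is $O(\eps^2)$ from the first step on, and the convergence is superlinear, even for $\ell=0$.
\end{remark}

\begin{theorem}\label{thm:orig}
Use Rule O. For all $\ell\ge0$, $\theta\in[0,1)$ and $m\ge1$,
\[
\sqrt{\rho_m}\le(1+\Lambda^{-1/2})\sqrt{M\theta}+C_*\eps,
\]
where $C_*=C_1+\sqrt{C_0}$ for the original space and $C_*=3C_1$ for the stabilized space. If $e_m\to0$, then $\limsup_{m\to\infty}\rho_m\le M\theta$. If $\theta=0$ and $C_1\eps\le1$, then $e_m\to0$ superlinearly for both spaces.
\end{theorem}

\begin{theorem}\label{thm:lower}
Let $\Omega=(0,1)^d$ carry a uniform grid of cubes with multilinear $\chi_i$, so that $M=2^d$.
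\begin{enumerate}
\item[(a)] Let $\kappa=1$ and $0<\theta<1$. Let $t<\theta$ for Rule S, and $t<\min\{1,M\theta\}$ for Rule O. On every sufficiently fine grid, for all $\ell$ and $J_K$ and for both offline spaces, there is a smooth $f$ with $\rho_1>t$.
\item[(b)] There is $C=C(d)$ with the following property. Let $\ell\ge0$, $\alpha\ge1$, $J_K=1$, and $H=1/(4N)$ with an integer $N\ge12\ell+8$. There are a coefficient with $1\le\kappa\le C^{\ell+1}\alpha$ and $\Lambda\ge1/C$, and $f\in L^2(\Omega)$, such that the algorithm of \cite{cel} has
\[
\rho_1\ge1-C^{\ell+1}H^2/\alpha
\]
for every $\theta$. If $d=1$, we can take $1\le\kappa\le\alpha$.
\end{enumerate}
\end{theorem}

\begin{remark}
By (a), the term $\theta$ in Theorem \ref{thm:main} is optimal, and the term in $\theta$ in Theorem \ref{thm:orig} is optimal as $\Lambda\to\infty$. Rule O has no uniform contraction for $\theta\ge1/M$, however large $\ell$ is. By (b), the original algorithm needs $\ell$ to grow like the logarithm of the contrast, until the oversampled regions are comparable to $\Omega$. For $d=1$ it needs $\ell\gtrsim\log(1/H)$ even when $\kappa=1$.
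\end{remark}

\section{Examples}\label{sec:ex}

The two examples of this section prove Theorem \ref{thm:lower}. The first uses Lemma \ref{lem:weak} of Section \ref{sec:an}.

\subsection{Dependence on the marking parameter}

It suffices to show, for each admissible $t>0$, that $\rho_1$ can be made larger than any number below $t$. The idea is to place a fraction $t$ of the error close to vertices that stay unmarked.

Let $\varphi$ be smooth, with compact support in the union of the open elements and $\int\varphi^2=1$. With $\mathbf n=(1,0,\dots,0)$, take the exact solutions
\[
u=\sqrt2\,\nu^{-1}\varphi\sin(\nu\,\mathbf n\cdot x),\qquad\nu\to\infty .
\]
They tend weakly to zero in $V$, so $u_{ms}^{(1)}\to0$ strongly. For Lipschitz $\xi,\xi'$ and fixed $v\in V$ we therefore have
\begin{equation}\label{eq:osc}
a(\xi e_1,\xi'e_1)\to\int\xi\xi'\varphi^2,\qquad a(\xi e_1,v)\to0 .
\end{equation}
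Put $\xi_i=\chi_i$ for Rule O and $\xi_i=\zeta_i^2$ for Rule S. Lemma \ref{lem:weak} gives $\beta_i-\xi_ie_1\to0$, and $\eta_i^2\to\int\zeta_i^2\varphi^2$ for Rule S. For Rule O we have $\eta_i^2\to\int_{\omega_i}\varphi^2$, because $u1_{\omega_i}\in V_0(\omega_i)$.

Choose $k$ with $t/k<(1-t)/(2M)$, and a small $\tau>0$. On a fine grid, pick a set $Z=\{z_1,\dots,z_k\}$ of vertices and an element $K_*$, at distance at least $4dH$ from each other and from $\partial\Omega$. Distribute the mass of $\varphi^2$ as follows:
\begin{itemize}
\item $t/k$ in one element $K_j$ at $z_j$, within distance $\varrho$ of $z_j$, for each $j$;
\item $1-t-\tau$ in $K_*$, invariantly under the reflections of $K_*$;
\item $\tau$ in the remaining elements that have no vertex in $Z$, with a positive share in each.
\end{itemize}
The last two parts do not depend on $\varrho$.

For Rule O the limits of the $\eta_i^2$ sum to $M$. They equal $t/k$ on $Z$, and they exceed $t/k$ at the other vertices of the $K_j$ and at those of $K_*$. All remaining limits sum to at most $M\tau$. For small $\tau$, the set $Z$ and these remaining vertices come last in the ordering, with total at most $t+M\tau<M\theta$. For Rule S the limits sum to $1$. They are at least $(1-t-\tau)/M$ at the vertices of $K_*$. All others are at most $t/k+\tau$, and they sum to at most $t+\tau<\theta$. So under either rule no vertex of $Z$ is marked when $\nu$ is large.

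The $\xi_i$ belonging to one element are linearly independent on each of its open subsets. Every vertex outside $Z$ belongs to an element with no vertex in $Z$. Hence the $\xi_i$ with $x_i\notin Z$ are linearly independent in $L^2(\varphi^2dx)$. By \eqref{eq:osc}, the Gram matrix of these $\beta_i$ together with a basis of $V_{ms}^{(1)}$ has an invertible block diagonal limit. It follows that
\[
\liminf_{\nu\to\infty}\rho_1\ge\min_c\int\Big(1-\sum_{x_i\notin Z}c_i\xi_i\Big)^2\varphi^2 .
\]
The minimum is at most $1$, so the elements with no vertex in $Z$ bound the minimizer independently of $\varrho$. The $\xi_i$ in the sum vanish on $Z$. Thus the minimum is at least $t-o(1)$ as $\varrho\to0$, which proves (a).

\subsection{Dependence on the contrast and the mesh size}

Rescale to $\Omega=(-2N,2N)^d$ with unit elements, and let $Q=(0,1)^d$, so that $Q^+=(-\ell,\ell+1)^d$. For a $\mathbb Z^d$-periodic coefficient $\kappa_0$ and $J_K=1$, let $\psi=G_{ms}1_Q\in H^1_0(Q^+)$. Put $\Psi=\sum_{k\in\mathbb Z^d}\psi(\cdot-k)$, and let $\bar\Psi$ be its mean over $Q$. In this subsection $C$ depends only on $d$. The next lemma says that $\Psi$ need not be constant. It is proved in the Appendix.

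\begin{lemma}\label{lem:per}
For each $\ell\ge0$ there is a periodic $\kappa_0$ with $1\le\kappa_0\le C^{\ell+1}$, $\Lambda\ge1/C$, $\|\psi\|_{L^2}\le C$ and $\|\Psi-\bar\Psi\|_{L^2(Q)}\ge C^{-\ell-1}$. If $d=1$, we can take $\kappa_0=1$.
\end{lemma}

Let $g=(\Psi-\bar\Psi)/\|\Psi-\bar\Psi\|^2_{L^2(Q)}$. Following the commutation identity for integer translates in \cite{deboor}, define $f_0$ by
\[
(f_0,v)=\int_Q\int_Qg(x)\sum_k\big[\psi(x-k)v(y+k)-\psi(y-k)v(x+k)\big]\,dy\,dx .
\]
Then $f_0$ vanishes outside $Q^+$, $\|f_0\|_{L^2}\le2\|g\|_{L^2(Q)}\|\psi\|_{L^2}\le C^{\ell+1}$, and $(f_0,1)=1$. The substitution $k\mapsto j-k$ shows that $(f_0,\psi(\cdot-j))=0$ for every $j\in\mathbb Z^d$.

Take $\kappa=\alpha\kappa_0$ on $U=(-N,N)^d$ and $\kappa=\kappa_0$ elsewhere. This does not change $\Lambda$, and every offline basis function with $K^+\subset U$ is a multiple of a translate of $\psi$. Put
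\[
L=6\ell+4,\quad\Gamma=\{p\in L\mathbb Z^d:|p|_\infty\le N/2\},\quad f=\sum_{p\in\Gamma}f_0(\cdot-p),\quad f'=f\big(\cdot-(3\ell+2)\mathbf n\big).
\]
Since $N\ge12\ell+8$, every $K^+$ that overlaps the support of $f$ or $f'$ lies in $U$. So $f$ and $f'$ annihilate $V_{ms}^{(1)}$, and in particular $u_{ms}^{(1)}=0$ and $r=f$. The nonzero online functions then live in the cubes $p+(-2\ell-1,2\ell+2)^d$, $p\in\Gamma$, on which $f'=0$. Hence $f'$ annihilates $V_{ms}^{(2)}$.

The function $f-f'$ is supported in the disjoint cubes $p+(-\ell,L-\ell)^d\subset U$ and has mean zero on each. Poincar\'e's inequality on these cubes gives
\[
\|u_{ms}^{(2)}\|_a^2=(f-f',u_{ms}^{(2)})\le C^{\ell+1}|\Gamma|^{1/2}\alpha^{-1/2}\|u_{ms}^{(2)}\|_a .
\]
Next, let $v_0\in V$ equal $1$ on $U$, with $|\nabla v_0|\le1/N$. Then $(f,v_0)=|\Gamma|$ and $\|v_0\|_a^2\le C^{\ell+1}N^{d-2}$, and $\|u\|_a\ge|\Gamma|/\|v_0\|_a$. As $|\Gamma|\ge(N/(2L))^d$, we obtain
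\[
1-\rho_1=\frac{\|u_{ms}^{(2)}\|_a^2}{\|u\|_a^2}\le\frac{C^{\ell+1}N^{d-2}}{\alpha|\Gamma|}\le\frac{C^{\ell+1}}{\alpha N^2},
\]
where $C$ has been enlarged. This proves (b).

\section{Convergence analysis}\label{sec:an}

We need five lemmas. The first is a stability bound for the partition of unity.

\begin{lemma}\label{lem:glue}
If $z_i\in V(\omega_i)$, then $\|\sum_i\chi_iz_i\|_b\le3\sigma\big(\sum_i\|z_i\|_{b(\omega_i)}^2\big)^{1/2}$.
\end{lemma}

\begin{proof}
At each point, summing over the neighborhoods that contain it,
\[
\Big|\sum\chi_i\nabla z_i\Big|^2\le\sum|\nabla z_i|^2,\qquad\kappa\Big|\sum z_i\nabla\chi_i\Big|^2\le\tk\sum z_i^2,\qquad\Big|\sum\chi_iz_i\Big|^2\le\sum z_i^2 .
\]
By \eqref{eq:spec}, the $a$-norm and the $s$-norm of $\sum_i\chi_iz_i$ are at most $1+\sigma$ and $\sigma$ times the square root in the statement. Now use $\|\cdot\|_b\le\|\cdot\|_a+\|\cdot\|_s$.
\end{proof}

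The second lemma is a dual form of the localization estimates in \cite{cem,cel}. Let $P_S$ be the $b$-orthogonal projection of $V$ onto $V_0(S^+)$.

\begin{lemma}\label{lem:loc}
Let $S$ run over all elements, or over all neighborhoods. Then
\begin{equation}\label{eq:loc}
\sum_S\|v-P_Sv\|_{b(S)}^2\le\eps^2\|v\|_b^2,\qquad\forall v\in V.
\end{equation}
Suppose that functionals $g_S$ satisfy $|g_S(v)|\le t_S\|v\|_{b(S)}$ on $V$. Let $y_S^{glo}\in V$ and $y_S\in V_0(S^+)$ represent $g_S$ with respect to $b$ on these two spaces. Then $\|\sum_S(y_S^{glo}-y_S)\|_b\le\eps(\sum_St_S^2)^{1/2}$.
\end{lemma}

\begin{proof}
Put $z=v-P_Sv$ and fix $j<\ell$. Let $\xi$ be the sum of the $\chi_i$ over the vertices of the elements of $S^j$. Then $0\le\xi\le1$, $\xi=1$ on $S^j$, and $\xi=0$ outside $S^{j+1}$. Since $\nabla\xi=\frac12\sum_i\pm\nabla\chi_i$, we have $\kappa|\nabla\xi|^2\le M\tk/4$. On any element, dropping two nonnegative terms and using \eqref{eq:spec},
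\begin{align*}
-b_K(z,\xi z)&\le-\int_K\kappa z\nabla\xi\cdot\nabla z-s_K\big(\pi z,(\xi-\tfrac12)z\big)\\
&\le\tfrac12\|z\|_{s(K)}\big(\sqrt M\|z\|_{a(K)}+\|\pi z\|_{s(K)}\big)\le\tfrac12\sigma\sqrt{M+1}\,\|z\|_{b(K)}^2 .
\end{align*}
Because $b(z,\xi z)=0$, it follows that
\[
\|z\|_{b(S^j)}^2\le\tfrac12\sigma\sqrt{M+1}\,\big(\|z\|_{b(S^{j+1})}^2-\|z\|_{b(S^j)}^2\big),
\]
that is, $\|z\|_{b(S^j)}^2\le q\|z\|_{b(S^{j+1})}^2$. Orthogonality gives $\|z\|_{b(S^+)}\le\|v\|_{b(S^+)}$. Iterating and summing over $S$ proves \eqref{eq:loc}. The last claim follows from \eqref{eq:loc} and the identity $b(y_S^{glo}-y_S,v)=g_S(v-P_Sv)$.
\end{proof}

The third lemma compares the offline operators. Its last estimate is the one that removes $C_0$.

\begin{lemma}\label{lem:off}
For $\mu\in V_{aux}$ and $w\in V$,
\[
\|(G-G_{ms})\mu\|_b\le\eps\|\mu\|_s,\qquad\|(G-G_{st})\mu\|_b\le C_1\eps\|\mu\|_s,\qquad\|(G-G_{st})\pi w\|_b\le C_1\eps\|w\|_a .
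\]
\end{lemma}

\begin{proof}
Let $g_K$ be the right-hand side of \eqref{eq:off}. Then $\sum_Ky_K^{glo}=G\mu-z$, so the differences to be estimated equal $\sum_K(y_K^{glo}-y_K)$. We apply Lemma \ref{lem:loc}, first with $t_K=\|\mu\|_{s(K)}+\|z\|_{b(K)}$. The case $z=0$ gives the first bound. By \eqref{eq:neu}, $\|R_i\mu\|_{b(\omega_i)}\le\|\mu\|_{s(\omega_i)}$. Lemma \ref{lem:glue} then gives $\|z\|_b\le3\sigma\sqrt M\|\mu\|_s$ for $z=\sum_i\chi_iR_i\mu$, and the second bound follows.

Now let $\mu=\pi w$. By \eqref{eq:neu}, $b_{\omega_i}(w-R_i\mu,v)=a_{\omega_i}(w,v)$ on $V(\omega_i)$, so $\|w-R_i\mu\|_{b(\omega_i)}\le\|w\|_{a(\omega_i)}$. Since $w-z=\sum_i\chi_i(w-R_i\mu)$, Lemma \ref{lem:glue} gives $\|w-z\|_b\le3\sigma\sqrt M\|w\|_a$. Finally $g_K(v)=b_K(w-z,v)-a_K(w,v)$, so we may take $t_K=\|w-z\|_{b(K)}+\|w\|_{a(K)}$.
\end{proof}

The last two lemmas describe the late stage of the iteration.

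\begin{lemma}\label{lem:weak}
Let $e$ run through a sequence that tends weakly to zero in $V$, and apply the rules to $r=a(e,\cdot)$. For Rule O, $\beta_i-\chi_ie\to0$ in $V$. For Rule S, $\beta_i-\zeta_i^2e\to0$ in $V$ and $\eta_i^2-\int\zeta_i^2\kappa|\nabla e|^2\to0$.
\end{lemma}

\begin{proof}
All functions below depend linearly and boundedly on $e$. They tend weakly to zero in $V$, and hence strongly in $L^2$. So every integral with an undifferentiated factor is $o(1)$.

For Rule O put $v=\beta_i-\chi_ie\in V_0(\omega_i^+)$. Then $b(v,v)=a(e,\chi_iv)-b(\chi_ie,v)=o(1)$.

For Rule S put $h=e-w_i$, so that $b(h,v)=s(\pi e,\pi v)$ on $V_0(\omega_i^+)$. Testing with $\zeta_i^2h$ gives $\int\zeta_i^2\kappa|\nabla h|^2=o(1)$, which proves the claim on $\eta_i$. For $v=\beta_i-\zeta_i^2e$ we get
\[
b(v,v)=b_i(w_i,v)-b(\zeta_i^2e,v)=-\int\zeta_i^2\kappa\nabla h\cdot\nabla v+o(1)=o(1).\qedhere
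\]
\end{proof}

\begin{lemma}[cf.\ \cite{ffp}]\label{lem:null}
If $e_m\to0$, then $e_m/\|e_m\|_a$ tends weakly to zero.
\end{lemma}

\begin{proof}
Let $V_\infty$ be the closure of the union of the nested spaces $V_{ms}^{(m)}$. It contains $u$, and hence every $e_m$. For $v\in V$ let $v_\infty$ and $v_m$ be the $a$-orthogonal projections onto $V_\infty$ and $V_{ms}^{(m)}$. Then $|a(e_m,v)|=|a(e_m,v_\infty-v_m)|\le\|e_m\|_a\|v_\infty-v_m\|_a$, and $v_m\to v_\infty$.
\end{proof}

In both proofs below we fix $m$ and scale $e=e_m$ so that $\|e\|_a=1$. Put $\beta=e-G\pi e$. Then
\begin{equation}\label{eq:beta}
b(\beta,v)=a(e,v)=r(v)\quad\forall v\in V,\qquad\|\beta\|_b\le1 .
\end{equation}
We write $y=\sum_{i\in I}\beta_i$. Since the Galerkin solution is a best approximation,
\begin{equation}\label{eq:best}
\sqrt{\rho_m}\le\|e-y-v\|_a\quad\forall v\in V_{ms}^{(1)},\qquad 1-\rho_m\ge\frac{a(e,y)^2}{\|y\|_a^2}\quad\text{if }y\ne0.
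\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}

\noindent\textbf{Step 1:} We compare $\beta$ with $e$. Lemma \ref{lem:off} gives
\begin{equation}\label{eq:split}
\|e-G_{st}\pi e-\beta\|_b=\|(G-G_{st})\pi e\|_b\le C_1\eps .
\end{equation}
By Galerkin orthogonality and \eqref{eq:beta},
\begin{equation}\label{eq:rel}
1=a(e,e-G_{st}\pi e)=b(\beta,e-G_{st}\pi e)\le(1+C_1\eps)\|\beta\|_b .
\end{equation}

\noindent\textbf{Step 2:} We factor the online correction. Give $V$ the inner product $b$, and write $P_i=P_{\omega_i}$ and $\mathcal Dv=(\kappa^{1/2}\nabla v,\tk^{1/2}\pi v)$. Define $W_0,W:V\to(L^2(\Omega)^{d+1})^{N_c}$ by
\[
W_0v=(\zeta_i\mathcal Dv)_i,\qquad Wv=(\zeta_i\mathcal DP_iv)_i .
\]
The operator $W_0$ is an isometry, and $\|W-W_0\|\le\eps$ by \eqref{eq:loc}. By \eqref{eq:beta} we have $w_i=P_i\beta$, so $\eta_i$ is the norm of the $i$-th component of $W\beta$. Also $b(\beta_i,v)=b_i(w_i,P_iv)$ for every $v\in V$. If $1_I$ denotes the projection onto the components in $I$, this says
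\begin{equation}\label{eq:fact}
y=W^*1_IW\beta .
\end{equation}
Put $\eta=\|W\beta\|$ and $\eta_I=\|1_IW\beta\|$. By \eqref{eq:mark}, $\eta_I^2\ge(1-\theta)\eta^2$.

\medskip\noindent\textbf{Step 3:} We bound $\eta$ from below. Step 2 gives $\eta\ge(1-\eps)\|\beta\|_b$. For a bound that is useful for every $\ell$, let $v\in V$. Since $\zeta_i^2v\in V_0(\omega_i^+)$,
\[
b(\beta,v)=\sum_ib(w_i,\zeta_i^2v)=\sum_i\int\kappa\,\zeta_i\nabla w_i\cdot(\zeta_i\nabla v+2v\nabla\zeta_i)+\tk\,(\zeta_i\pi w_i)(\zeta_iv).
\]
The derivative of the map $x\mapsto x/|x|$ has norm $1/|x|$, and $\sum_j\chi_j^2\ge1/M$. Hence $\kappa\sum_i|\nabla\zeta_i|^2\le M\tk$. The Cauchy--Schwarz inequality and \eqref{eq:spec} give
\[
b(\beta,v)\le\eta\big(\|v\|_a+(2\sqrt M+1)\|v\|_s\big)\le C_1\eta\|v\|_b .
\]
Thus $\eta\ge\max\{1-\eps,1/C_1\}\|\beta\|_b$.

\medskip\noindent\textbf{Step 4:} We prove the two bounds on $\rho_m$. By \eqref{eq:fact}, $a(e,y)=b(\beta,y)=\eta_I^2$ and $\|y\|_a\le(1+\eps)\eta_I$. Now \eqref{eq:best}, Step 3 and \eqref{eq:rel} give
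\[
1-\rho_m\ge\frac{(1-\theta)\eta^2}{(1+\eps)^2}\ge c_\ell(1-\theta).
\]
For the second bound we may assume $\eps\le1$. From $W_0^*W_0\beta=\beta$ we get
\[
\beta-y=W_0^*(W_0-W)\beta+W_0^*(1-1_I)W\beta+(W_0-W)^*1_IW\beta .
\]
Since $\eta\le1+\eps$, this gives $\|\beta-y\|_b\le\eps+\sqrt\theta\,\eta+\eps\eta\le\sqrt\theta+4\eps$. Take $v=G_{st}\pi e$ in \eqref{eq:best} and use \eqref{eq:split}.

\medskip\noindent\textbf{Step 5:} We let $m\to\infty$. Step 4 shows that $e_m\to0$. By Lemma \ref{lem:null}, Lemma \ref{lem:weak} applies to the normalized errors. There are only finitely many possible sets $I$, so
\[
\rho_m\le\|e-y\|_a^2=\int\Big(\sum_{i\notin I}\zeta_i^2\Big)^2\kappa|\nabla e|^2+o(1)\le\sum_{i\notin I}\eta_i^2+o(1).
\]
Lemma \ref{lem:weak} also gives $\sum_i\eta_i^2=1+o(1)$. By \eqref{eq:mark}, $\rho_m\le\theta+o(1)$. \qed

\subsection{Proof of Theorem \ref{thm:orig}}

Let $G_\ell$ be $G_{ms}$ or $G_{st}$. Put $(\eps',\eps'')=(\eps,\sqrt{C_0}\,\eps)$ in the first case and $\eps'=\eps''=C_1\eps$ in the second. By Lemma \ref{lem:off},
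\[
\|(G-G_\ell)\mu\|_b\le\eps'\|\mu\|_s,\qquad\|(G-G_\ell)\pi e\|_b\le\eps''.
\]
Let $\beta_i^{glo}\in V$ solve $b(\beta_i^{glo},v)=r(\chi_iv)$ for all $v\in V$. Then $\sum_i\beta_i^{glo}=\beta$.

\medskip\noindent\textbf{Step 1:} We treat the marked vertices. By \eqref{eq:beta} and Lemma \ref{lem:glue}, $|r(\chi_iv)|\le3\sigma\|\beta\|_{b(\omega_i)}\|v\|_{b(\omega_i)}$. Lemma \ref{lem:loc} gives
\begin{equation}\label{eq:marked}
\Big\|\sum_{i\in I}\beta_i^{glo}-y\Big\|_b\le(C_1-1)\eps\|\beta\|_b .
\end{equation}

\noindent\textbf{Step 2:} We treat the unmarked vertices. Since $\eta_i\le\|e\|_{a(\omega_i)}$, we have $\sum_{i\notin I}\eta_i^2\le M\theta$. The product rule gives $(\sum_i\|\chi_iv\|_a^2)^{1/2}\le\|v\|_a+\|v\|_s$. With $\gamma=1+\Lambda^{-1/2}$ and \eqref{eq:spec}, it follows that
\begin{equation}\label{eq:unm}
\sum_{i\notin I}r(\chi_iv)\le\sqrt{M\theta}\,\big(\|v\|_a+\|v\|_s\big)\le\sqrt{M\theta}\,\big(\gamma\|v\|_a+\|\pi v\|_s\big).
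\end{equation}
To pass the term in $\pi v$ to the offline space, put $\tau=1/(\gamma\eps')$ and let $p\in V$ solve
\[
b(p,v)+\tau s(\pi p,\pi v)=\sum_{i\notin I}r(\chi_iv),\qquad\forall v\in V.
\]
Then $\sum_{i\notin I}\beta_i^{glo}=p+\tau G\pi p$. Let $Y^2=\|p\|_a^2+\tau\|\pi p\|_s^2$. Testing with $p$ and using \eqref{eq:unm} gives $Y\le\sqrt{M\theta}\,(\gamma^2+\tau^{-1})^{1/2}$. Therefore
\[
\|p+\tau(G-G_\ell)\pi p\|_a\le\|p\|_a+\tau\eps'\|\pi p\|_s\le(1+\tau\eps'^2)^{1/2}Y\le(\gamma+\eps')\sqrt{M\theta}.
\]

\noindent\textbf{Step 3:} We combine the estimates. Since $e=\beta+G\pi e$,
\[
e-y-G_\ell(\pi e+\tau\pi p)=\Big(\sum_{i\in I}\beta_i^{glo}-y\Big)+(G-G_\ell)\pi e+\big(p+\tau(G-G_\ell)\pi p\big).
\]
The claimed bound is trivial if $M\theta>1$. Otherwise \eqref{eq:best} gives
\[
\sqrt{\rho_m}\le\gamma\sqrt{M\theta}+\eps'+\eps''+(C_1-1)\eps\le\gamma\sqrt{M\theta}+C_*\eps .
\]

\noindent\textbf{Step 4:} We let $m\to\infty$. Suppose that $e_m\to0$, and put $\xi=\sum_{i\notin I}\chi_i$. Lemmas \ref{lem:weak} and \ref{lem:null} give $\rho_m\le\|\xi e\|_a^2+o(1)$ and $\|e\|_s=o(1)$. By \eqref{eq:unm} with $v=\xi e$,
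\[
\|\xi e\|_a^2=a(e,\xi^2e)+o(1)\le\sqrt{M\theta}\,\|\xi e\|_a+o(1).
\]
Hence $\limsup_m\rho_m\le M\theta$.

Finally, let $\theta=0$ and $C_1\eps\le1$. Then $\beta_i^{glo}=0$ for $i\notin I$, and \eqref{eq:marked} reads $\|\beta-y\|_b\le\lambda\|\beta\|_b$ with $\lambda=(C_1-1)\eps<1$. So $a(e,y)\ge(1-\lambda)\|\beta\|_b^2$ and $\|y\|_a\le2\|\beta\|_b$. Moreover $1=b(\beta,e)\le(1+C_0)^{1/2}\|\beta\|_b$. By \eqref{eq:best}, $1-\rho_m\ge(1-\lambda)^2/(4+4C_0)$. Thus $e_m\to0$, and then $\rho_m\to0$ by the previous paragraph. \qed

\section{Conclusions}\label{sec:con}

With a stabilized offline space and a symmetric online rule, the marking parameter sets the convergence rate of online CEM-GMsFEM over its whole range. The deviation from $\theta$ is exponentially small in the oversampling size, uniformly in the mesh size and the contrast, and it vanishes along the iteration. The original algorithm has worst-case rate essentially $\min\{1,M\theta\}$, and in the worst case it reaches this rate only if the oversampling grows with the contrast.

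We do not claim that the decay factor $q$ is optimal. The statements about $m\to\infty$ rest on compactness, and we do not know whether they hold uniformly in $H$ and the contrast.

\begin{thebibliography}{99}
\bibitem{deboor} C. de Boor. The polynomials in the linear span of integer translates of a compactly supported function. \emph{Constr. Approx.}, 3:199--208, 1987.
\bibitem{buhr} A. Buhr. Exponential convergence of online enrichment in localized reduced basis methods. arXiv:1710.02104, 2017.
\bibitem{res} E. T. Chung, Y. Efendiev, and W. T. Leung. Residual-driven online generalized multiscale finite element methods. \emph{J. Comput. Phys.}, 302:176--190, 2015.
\bibitem{cem} E. T. Chung, Y. Efendiev, and W. T. Leung. Constraint energy minimizing generalized multiscale finite element method. arXiv:1704.03193, 2017.
\bibitem{cel} E. T. Chung, Y. Efendiev, and W. T. Leung. Fast online generalized multiscale finite element method using constraint energy minimization. arXiv:1706.07093, 2017.
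\bibitem{cp} E. T. Chung and S.-M. Pun. Online adaptive basis enrichment for mixed CEM-GMsFEM. arXiv:1810.10730, 2018.
\bibitem{dorfler} W. D\"orfler. A convergent adaptive algorithm for Poisson's equation. \emph{SIAM J. Numer. Anal.}, 33:1106--1124, 1996.
\bibitem{egh} Y. Efendiev, J. Galvis, and T. Y. Hou. Generalized multiscale finite element methods. \emph{J. Comput. Phys.}, 251:116--135, 2013.
\bibitem{ffp} M. Feischl, T. F\"uhrer, and D. Praetorius. Adaptive FEM with optimal convergence rates for a certain class of nonsymmetric and possibly nonlinear problems. \emph{SIAM J. Numer. Anal.}, 52:601--625, 2014.
\bibitem{hlm} M. Hauck, A. Lozinski, and R. Maier. A generalized framework for higher-order localized orthogonal decomposition methods. arXiv:2506.19462, 2025.
\bibitem{hm} F. Hellman and A. M{\aa}lqvist. Contrast independent localization of multiscale problems. arXiv:1610.07398, 2016.
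\bibitem{hp} P. Henning and D. Peterseim. Oversampling for the multiscale finite element method. \emph{Multiscale Model. Simul.}, 11:1149--1175, 2013.
\bibitem{mp} A. M{\aa}lqvist and D. Peterseim. Localization of elliptic multiscale problems. \emph{Math. Comp.}, 83:2583--2603, 2014.
\bibitem{mns} P. Morin, R. H. Nochetto, and K. G. Siebert. Local problems on stars: a posteriori error estimators, convergence, and performance. \emph{Math. Comp.}, 72:1067--1097, 2003.
\bibitem{ps} D. Peterseim and R. Scheichl. Robust numerical upscaling of elliptic multiscale problems at high contrast. arXiv:1601.06549, 2016.
\bibitem{pc} S.-M. Pun and S. W. Cheung. Online adaptive algorithm for constraint energy minimizing generalized multiscale discontinuous Galerkin method. arXiv:2103.02677, 2021.
\bibitem{sms} A. Strehlow, C. Ma, and R. Scheichl. Fast-convergent two-level restricted additive Schwarz methods based on optimal local approximation spaces. arXiv:2408.16282, 2024.
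\bibitem{xcf} W. Xie, E. Chung, and S. Fu. A localized multiscale hybrid Schwarz preconditioner for heterogeneous Darcy flow. arXiv:2612.24414, 2026.
\bibitem{xcyh} W. Xie, E. Chung, Y. Yang, and Y. Huang. Adaptive multiscale model reduction for linear elasticity equation in perforated domains. arXiv:2606.06839, 2026.
\bibitem{ye} C. Ye. An order-one lower bound on the error of scalable generalized multiscale finite element space constructions. arXiv:2607.13888, 2026.
\end{thebibliography}

\appendix
\section{Proof of Lemma \ref{lem:per}}

Here $\pi$ is the $\tk$-weighted mean on each element, $\tk$ is comparable to $\kappa_0$, and $\psi$ minimizes
\[
F(v)=\sum_K\|v-1_Q\|_{b(K)}^2
\]
over $H^1_0(Q^+)$. In both cases below we will have $\Lambda\ge1/C$ and $F(\psi)\le C$. Then \eqref{eq:spec} gives $\|\psi-1_Q\|_s\le C$, and so $\|\psi\|_{L^2}\le C$.

\medskip\noindent\textbf{The case $d=1$.} Take $\kappa_0=1$. Then $\tk=2$, $\Lambda>4$ and $F(\psi)\le F(0)=2$. On $Q^+$ we have $-\psi''+2\pi\psi=2\cdot1_Q$, so $\psi$ is a $C^1$ piecewise quadratic there, symmetric about $1/2$. Across an element to the left of $Q$, the column $(\psi,\psi')^T$ is multiplied by
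\[
\begin{pmatrix}5/2&7/4\\3&5/2\end{pmatrix}.
\]
On $Q$, the equation and the symmetry give $\psi(0)+\frac76\psi'(0)=1$. At $-\ell$ the column is $(0,\delta)^T$ for some $\delta$. The matrix is positive with row sums below $6$, so $\delta\ge6^{-\ell}/3$. The function $\Psi$ is quadratic and symmetric on $Q$, and $\Psi'$ jumps by $2\delta$ at each integer. Hence $\Psi(x)=\Psi(0)+\delta x(1-x)$ on $Q$, and $\|\Psi-\bar\Psi\|_{L^2(Q)}=\delta/\sqrt{180}$.

\medskip\noindent\textbf{The case $d\ge2$.} Let $B$ be the ball of radius $1/4$ at the center of $Q$, and let $\mathcal B=B+\mathbb Z^d$. Take $\kappa_0=T\ge1$ on $\mathcal B$ and $\kappa_0=1$ elsewhere. Poincar\'e's inequality on $B$ and on $Q$, both with the mean over $B$ subtracted, gives $\Lambda\ge1/C$ for all $T$. Let $\psi_\infty$ minimize $\|\nabla v\|_{L^2}$ over
\[
\mathcal A=\{v\in H^1_0(Q^+):v=1_Q\text{ on }\mathcal B\},
\]
and let $\Psi_\infty$ be the sum of its integer translates.

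We first compare $\psi$ with $\psi_\infty$. We have $\|\nabla\psi_\infty\|_{L^2}\le C$. Since $\psi_\infty-1_Q$ vanishes on $\mathcal B$, Poincar\'e's inequality on each element gives $\|\psi_\infty-1_Q\|_{L^2}\le C$. As $\int_K\tk\ge T/C$, it follows that $\|\pi(\psi_\infty-1_Q)\|_s^2\le C/T$. Therefore
\[
\|\nabla\psi\|_{L^2}^2\le F(\psi)\le F(\psi_\infty)\le\|\nabla\psi_\infty\|_{L^2}^2+C/T .
\]
Together with $\|\psi-1_Q\|_s\le C$, this gives $\|\psi-1_Q\|_{H^1(\mathcal B)}^2\le C/T$. Extend $\psi-1_Q$ from each ball to $H^1_0$ of its element by a fixed bounded operator, and subtract these extensions from $\psi$. We obtain $\hat\psi\in\mathcal A$ with $\|\psi-\hat\psi\|_{H^1}\le CT^{-1/2}$. By the minimality of $\psi_\infty$,
\[
\|\nabla(\hat\psi-\psi_\infty)\|_{L^2}^2=\|\nabla\hat\psi\|_{L^2}^2-\|\nabla\psi_\infty\|_{L^2}^2\le CT^{-1/2}.
\]
The function $\hat\psi-\psi_\infty$ vanishes on $\mathcal B$. Hence $\|\psi-\psi_\infty\|_{L^2}\le CT^{-1/4}$, and
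\begin{equation}\label{eq:T}
\|\Psi-\Psi_\infty\|_{L^2(Q)}\le C(2\ell+1)^{d/2}T^{-1/4}.
\end{equation}

We next show that $\Psi_\infty$ is not constant. The function $\psi_\infty$ is nonnegative and harmonic in $Q^+\setminus\overline{\mathcal B}$. By the maximum principle it dominates the corresponding function for $\ell=0$. The line through $(\frac12,\frac18,\frac12,\dots,\frac12)$ in the direction $\mathbf n$ stays at distance at least $1/8$ from $\mathcal B$. Apply Harnack's inequality along a chain of $O(\ell+1)$ balls on this line, and then Hopf's barrier argument. This shows that the inward normal derivative of $\psi_\infty$ is at least $C^{-\ell-1}$ on a piece of $\partial Q^+$ of fixed size. It is nonnegative on the rest of $\partial Q^+$.

Let $\phi$ be a fixed smooth periodic function that vanishes near $\overline{\mathcal B}$ and equals $1$ near the faces of the elements. Green's formula gives
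\[
\int_Q(\Psi_\infty-\bar\Psi_\infty)\Delta\phi=\int_{Q^+}\psi_\infty\Delta\phi=\int_{\partial Q^+}|\partial_n\psi_\infty|\ge C^{-\ell-1}.
\]
So $\|\Psi_\infty-\bar\Psi_\infty\|_{L^2(Q)}\ge C^{-\ell-1}$ after enlarging $C$. In view of \eqref{eq:T}, the lemma follows by taking $T=\tilde C^{\ell+1}$ with $\tilde C=\tilde C(d)$ sufficiently large. \qed

\end{document}
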